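\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}[1]{\mathbb{#1}}
\newcommand{\bb}[1]{\mathscr{#1}}
\newcommand{\rr}[1]{\mathfrak{#1}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[A direct proof of the FKMM classification]{A direct proof that the FKMM invariant is bijective in low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological phases of quantum systems in class AII correspond to ``Quaternionic'' vector bundles. De Nittis and Gomi proved, by means of Bredon cohomology and equivariant homotopy theory, that the FKMM invariant classifies these bundles over any $\Z_2$-CW complex of dimension at most three. We give a short elementary proof of their theorem. Injectivity and surjectivity both amount to extending a section of a bundle with fiber $\SU(m)$ from the fixed point set to the whole space. This can be done one cell at a time because $\SU(m)$ is $2$-connected.
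\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

A \emph{Topological Quantum System} is described by Hermitian matrices $H(x)$ which depend continuously on a point $x$ of a parameter space $X$, such as the Brillouin torus of a crystal. A group of $m$ eigenvalues that stays apart from the rest of the spectrum determines a rank $m$ complex vector bundle over $X$. The isomorphism class of this bundle is the topological phase of the system. If $X$ is a CW complex of dimension $d\leqslant 3$ (\emph{low dimension}), the phases are listed by the first Chern class \cite{Pet}:
\[
c_1\;:\;{\rm Vec}^m_\C(X)\;\stackrel{\simeq}{\longrightarrow}\;H^2(X,\Z)\;.
\]

\medskip

A time-reversal symmetry provides an involution $\tau$ of $X$, with fixed point set $X^\tau$, and an anti-unitary lift $\Theta$ of $\tau$ to the bundle. When $\Theta^2=+1$ the bundle is \emph{``Real''} \cite{Ati}, and the classification above remains true with $H^2(X,\Z)$ replaced by the Borel equivariant cohomology group $H^2_{\Z_2}(X,\Z(1))$ \cite{Kah,DG1}. When $\Theta^2=-1$, as in the Quantum Spin Hall Effect \cite{KM}, the bundle is \emph{``Quaternionic''} \cite{Dup}. For this case De Nittis and Gomi proved \cite[Theorem 3.7]{DG6} that the \emph{FKMM invariant} is a bijection
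\begin{equation}\label{eq:main}
\kappa\;:\;{\rm Vec}^{2k}_{\rr{Q}}(X,\tau)\;\stackrel{\simeq}{\longrightarrow}\;H^2_{\Z_2}(X|X^\tau,\Z(1))\;,\qquad k\in\N\;,\quad d\leqslant 3\;,
\end{equation}
for every $\Z_2$-CW complex $X$. The purpose of this note is to give a simpler proof of \eqref{eq:main}, in the same generality (Theorem \ref{thm:main}).

\medskip

The result was reached in several stages. The invariant goes back to Furuta, Kametani, Matsue and Minami \cite{FKMM}, and its present form is due to \cite{DG2,DG3}. Injectivity in low dimension is \cite[Theorem 4.7]{DG3}. Surjectivity was obtained in \cite{DG4} for $d\leqslant 2$, for free involutions, and for some three-dimensional spaces with finitely many fixed points. That paper also proposed a counterexample for $d=3$, which was withdrawn in \cite{DG6}. To our knowledge, \cite{DG6} contains the only earlier proof that covers all three-dimensional complexes. It identifies the target of $\kappa$ with a Bredon cohomology group by an equivariant Atiyah--Hirzebruch spectral sequence, and represents this group by an equivariant Eilenberg--Mac Lane space. It then computes the Borel cohomology of that space with two more spectral sequences, compares it with the cohomology of the Grassmannian, and concludes with the equivariant Whitehead theorem.

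\medskip

Our proof works on $X$ itself, starting from the definition of $\kappa$. By definition, $\kappa(\bb{E})$ records the ``Real'' line bundle $\det\bb{E}$ together with a canonical section over $X^\tau$. The proof rests on the following observation:

\medskip

\emph{Once its determinant is prescribed, an isomorphism of ``Quaternionic'' bundles is an equivariant section of a bundle with fiber $\SU(m)$. The same is true of a ``Quaternionic'' structure.}

\medskip

In both cases the section can be written down over $X^\tau$. The remaining cells are swapped in pairs, so it is enough to extend the section over one cell of each pair, and this is a non-equivariant problem with no obstruction for $d\leqslant3$. No classifying space, spectral sequence, cohomology computation or reduction of the rank is needed. The only input from homotopy theory is that $\SU(m)$ and the spheres of dimension at least three are $2$-connected.

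\medskip

Several ingredients are not new. Extending sections cell by cell is classical \cite{Ste,Bre}, and it underlies the stable range theorems for ``Quaternionic'' bundles in \cite{DG2,DG3,BM}. We claim no novelty for injectivity, which we prove by such an obstruction argument in order to keep the note self-contained. On a \emph{product} bundle, a ``Quaternionic'' structure is the sewing matrix of Fu and Kane \cite{FK}. Its description by an equivariant map into $\SU(2)$ is used in \cite{DG5} over certain surfaces with isolated fixed points, and this is the closest precedent we know for our construction. The main point here is Proposition \ref{prop:surj}. It realizes an arbitrary class, with underlying line bundle $\bb{L}$, by a structure of this kind on $\C^{2k-1}\oplus\bb{L}$. This settles surjectivity in all cases at once.

\medskip

\noindent
{\bf Structure of the paper.}
Section \ref{sec:basic} recalls the definition of the FKMM invariant. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, followed by remarks on odd rank and on dimension four. Section \ref{sec:rank2}, which is not needed for the proof, makes the construction explicit in rank two and applies it to lens spaces.

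\section{Basic facts about the FKMM invariant}\label{sec:basic}

This section fixes the notation and recalls the definition of $\kappa$ given in \cite[Section 2]{DG3}.

\subsection{``Quaternionic'' vector bundles}
Throughout, $(X,\tau)$ is a $\Z_2$-CW complex of dimension $d$, not necessarily finite or connected. Thus $X$ is a CW complex, $X^\tau$ is a subcomplex, and the other cells come in pairs $e\neq\tau(e)$.

\begin{definition}
Let $\bb{E}\to X$ be a complex vector bundle, and let $\Theta:\bb{E}\to\bb{E}$ be a continuous map which restricts to anti-linear maps $\Theta_x:\bb{E}_x\to\bb{E}_{\tau(x)}$. Then $(\bb{E},\Theta)$ is \emph{``Quaternionic''} if $\Theta^2=-1$, and \emph{``Real''} if $\Theta^2=+1$. Isomorphisms are required to intertwine the maps $\Theta$. The set of isomorphism classes of rank $m$ ``Quaternionic'' bundles is ${\rm Vec}^m_{\rr{Q}}(X,\tau)$.
\end{definition}

All bundles will carry Hermitian metrics. By averaging, these are chosen so that $\Theta$ is anti-unitary.

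Let $(\bb{E},\Theta)$ be ``Quaternionic'' and $x\in X^\tau$. A unit vector $v\in\bb{E}_x$ is orthogonal to $\Theta v$, because $\langle v,\Theta v\rangle=\langle\Theta^2v,\Theta v\rangle=-\langle v,\Theta v\rangle$. The orthogonal complement of $v$ and $\Theta v$ is again $\Theta$-invariant. Hence $\bb{E}_x$ has an orthonormal basis
\begin{equation}\label{eq:kramers}
(v_1,\Theta v_1,\ldots,v_k,\Theta v_k)\;,
\end{equation}
which we call a \emph{Kramers basis}. In particular, the rank is even unless $X^\tau=\emptyset$.

\subsection{The FKMM invariant}
For a linear or anti-linear map $u$ between $m$-dimensional spaces, $\det u$ denotes the induced map on $m$-th exterior powers.

\begin{definition}
A \emph{pair} $(\bb{L},s)$ consists of a ``Real'' line bundle $(\bb{L},R)$ over $X$ and a unit section $s$ of $\bb{L}|_{X^\tau}$ with $Rs=s$. An \emph{isomorphism of pairs} is an isomorphism $\phi:\bb{L}\to\bb{L}'$ of ``Real'' line bundles with $\phi\circ s=s'$.
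\end{definition}

The norm $|\phi|$ is $\tau$-invariant and equals $1$ on $X^\tau$. Replacing $\phi$ by $\phi/|\phi|$, we may therefore take isomorphisms of pairs to be unitary.

A ``Quaternionic'' bundle $(\bb{E},\Theta)$ of rank $2k$ determines a pair $(\det\bb{E},s_{\bb{E}})$. The ``Real'' structure is $\det\Theta$, and the \emph{canonical section} is
\begin{equation}\label{eq:canonical}
s_{\bb{E}}(x)\;:=\;v_1\wedge\Theta v_1\wedge\cdots\wedge v_k\wedge\Theta v_k\;,\qquad x\in X^\tau\;,
\end{equation}
for any Kramers basis of $\bb{E}_x$. The choice does not matter, since two Kramers bases differ by an element of ${\rm Sp}(k)\subset\SU(2k)$. The vector \eqref{eq:canonical} is fixed by $\det\Theta$, since $\Theta v\wedge\Theta^2v=v\wedge\Theta v$.

The definition of $\kappa$ is based on the following relative form of Kahn's isomorphism \cite{Kah}.

\begin{proposition}[{\cite[Section 2]{DG3}; see also \cite[Section 3.4.1]{GT}}]\label{prop:pairs}
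Over any $\Z_2$-CW complex $X$, the isomorphism classes of pairs form a group under the tensor product, which is naturally isomorphic to $H^2_{\Z_2}(X|X^\tau,\Z(1))$.
\end{proposition}

Here $H^\bullet_{\Z_2}(X|X^\tau,\Z(1))$ is the Borel equivariant cohomology of $X$ relative to $X^\tau$, with coefficients in $\Z$ twisted by the sign action.

\begin{definition}\label{def:kappa}
The \emph{FKMM invariant} $\kappa(\bb{E})\in H^2_{\Z_2}(X|X^\tau,\Z(1))$ is the class of the pair $(\det\bb{E},s_{\bb{E}})$.
\end{definition}

Proposition \ref{prop:pairs} concerns line bundles only and holds in every dimension. Its only role in our proof is to give a meaning to Definition \ref{def:kappa}.

\section{The FKMM invariant and bundles with fiber $\SU(m)$}\label{sec:proof}

In this section $d\leqslant3$, unless stated otherwise.

\subsection{Extension of sections}
A space $F$ is \emph{$2$-connected} if every map $\n{S}^{n-1}\to F$ extends to the disk $\n{D}^n$ for $0\leqslant n\leqslant3$, where $\n{S}^{-1}=\emptyset$. Spheres of dimension at least three are $2$-connected. So is $\SU(m)$, by induction along the fibrations $\SU(m-1)\to\SU(m)\to\n{S}^{2m-1}$.

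\begin{lemma}\label{lem:ext}
Let $Y\to X$ be a locally trivial bundle with $2$-connected fiber.
\begin{itemize}
\item[(i)] $Y$ has a section.
\item[(ii)] Let $\sigma$ be a continuous involution of $Y$ covering $\tau$. Then every section $y$ over $X^\tau$ with $\sigma\circ y=y$ extends to a section over $X$ with $\sigma\circ y=y\circ\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The pullback of $Y$ along the characteristic map $\n{D}^n\to X$ of a cell is trivial, and $n\leqslant3$. So a section given on the boundary of the cell extends over the cell. Induction on the skeleta $X_n$ proves (i).

For (ii), suppose that $y$ is defined and equivariant on $X^\tau\cup X_{n-1}$. From each pair of $n$-cells outside $X^\tau$ choose one cell $e$. Extend $y$ over $e$, and set $y(\tau(x)):=\sigma(y(x))$ for $x\in e$. This formula already holds on the boundary of $e$, so the extension is continuous on every closed cell, and hence on $X^\tau\cup X_n$. It is equivariant because $\sigma^2=1$.
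\end{proof}

\begin{lemma}\label{lem:frame}
Let $\bb{E}$ be a ``Quaternionic'' bundle of rank $2k$. Then $\bb{E}|_{X^\tau}$ has a continuous frame of Kramers bases.
\end{lemma}

\begin{proof}
The unit sphere bundle has fiber $\n{S}^{4k-1}$. By Lemma \ref{lem:ext}\,(i), applied to the complex $X^\tau$, it has a section $v_1$ over $X^\tau$. The orthogonal complement of $v_1$ and $\Theta v_1$ is a ``Quaternionic'' bundle of rank $2k-2$ over $X^\tau$, and we conclude by induction on $k$.
\end{proof}

\subsection{Maps with prescribed determinant}
Let $\bb{V},\bb{W}$ be Hermitian bundles of rank $m$ over $X$, and let $\phi:\det\bb{V}\to\det\bb{W}$ be a unitary (resp.\ anti-unitary) bundle map. Define $Y(\phi)\to X$ by
\[
Y(\phi)_x\;:=\;\big\{u:\bb{V}_x\to\bb{W}_x\ \text{unitary (resp.\ anti-unitary)}\ \big|\ \det u=\phi_x\big\}\;.
\]
This is a locally trivial bundle with fiber $\SU(m)$. Indeed, choose local orthonormal frames of $\bb{V}$ and $\bb{W}$, and multiply one vector by a phase so that $\phi$ maps the exterior product of the first frame to that of the second. In these frames, $u\in Y(\phi)_x$ if and only if the matrix of $u$ lies in $\SU(m)$.

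\begin{proposition}\label{prop:inj}
Let $(\bb{E},\Theta)$ and $(\bb{E}',\Theta')$ be ``Quaternionic'' bundles of rank $2k$. If the pairs $(\det\bb{E},s_{\bb{E}})$ and $(\det\bb{E}',s_{\bb{E}'})$ are isomorphic, then so are $\bb{E}$ and $\bb{E}'$.
\end{proposition}

\begin{proof}
Let $\phi$ be a unitary isomorphism of the pairs. For $u\in Y(\phi)_x$ put
\[
\sigma(u)\;:=\;\Theta'_x\,u\,\Theta_x^{-1}\;:\;\bb{E}_{\tau(x)}\longrightarrow\bb{E}'_{\tau(x)}\;.
\]
Since $\phi$ intertwines $\det\Theta$ and $\det\Theta'$, we have $\det\sigma(u)=\phi_{\tau(x)}$. Since $\Theta^2$ and $\Theta'^2$ both equal $-1$, we have $\sigma^2=1$. So $\sigma$ is an involution of $Y(\phi)$ covering $\tau$, and an equivariant section of $Y(\phi)$ is an isomorphism $(\bb{E},\Theta)\to(\bb{E}',\Theta')$.

Over $X^\tau$, choose Kramers frames of $\bb{E}$ and $\bb{E}'$ by Lemma \ref{lem:frame}, and let $u$ be the unitary map which takes the first to the second. Then $u\,\Theta=\Theta' u$. By \eqref{eq:canonical}, $\det u$ maps $s_{\bb{E}}$ to $s_{\bb{E}'}$, so $\det u=\phi$. Thus $u$ is an equivariant section of $Y(\phi)$ over $X^\tau$, and Lemma \ref{lem:ext}\,(ii) extends it to $X$.
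\end{proof}

\begin{proposition}\label{prop:surj}
Let $(\bb{L},s)$ be a pair and $k\in\N$. The bundle $\bb{V}:=\C^{2k-1}\oplus\bb{L}$ has a ``Quaternionic'' structure for which $(\det\bb{V},s_{\bb{V}})=(\bb{L},s)$.
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_{2k-1}$ be the standard frame of the trivial summand, and identify $\bb{L}$ with $\det\bb{V}$ by $l\mapsto e_1\wedge\cdots\wedge e_{2k-1}\wedge l$. The ``Real'' structure $R$ of $\bb{L}$ becomes an anti-unitary map $\det\bb{V}\to\det\tau^*\bb{V}$. The fiber $Y(R)_x$ consists of the anti-unitary maps $\theta:\bb{V}_x\to\bb{V}_{\tau(x)}$ with $\det\theta=R_x$. Put
\[
\sigma(\theta)\;:=\;-\theta^{-1}\;:\;\bb{V}_{\tau(x)}\longrightarrow\bb{V}_x\;.
\]
Then $\sigma^2=1$ and
\begin{equation}\label{eq:sign}
\det\sigma(\theta)\;=\;(-1)^{2k}R_x^{-1}\;=\;R_{\tau(x)}\;.
\end{equation}
So $\sigma$ is an involution of $Y(R)$ covering $\tau$. A section $\Theta$ is equivariant when $\Theta_{\tau(x)}=-\Theta_x^{-1}$, that is, when it is a ``Quaternionic'' structure on $\bb{V}$.

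Over $X^\tau$, the section $e_{2k}:=s$ completes $e_1,\ldots,e_{2k-1}$ to an orthonormal frame of $\bb{V}$. Define there an anti-unitary map $\Theta$ by
\[
\Theta e_{2j-1}\;:=\;e_{2j}\;,\qquad\Theta e_{2j}\;:=\;-e_{2j-1}\;,\qquad j=1,\ldots,k\;.
\]
Then $\Theta^2=-1$. The anti-linear maps $\det\Theta$ and $R$ both fix $e_1\wedge\cdots\wedge e_{2k}=s$, so they are equal. Thus $\Theta$ is an equivariant section of $Y(R)$ over $X^\tau$. Lemma \ref{lem:ext}\,(ii) extends it to a ``Quaternionic'' structure on $\bb{V}$ with $\det\Theta=R$. Finally, $(e_1,\ldots,e_{2k})$ is a Kramers frame over $X^\tau$, so $s_{\bb{V}}=s$.
\end{proof}

\subsection{Bijectivity of the FKMM invariant}
The two propositions together give the classification.

\begin{theorem}\label{thm:main}
For every $\Z_2$-CW complex $(X,\tau)$ of dimension $d\leqslant3$ and every $k\in\N$, the map
\[
\kappa\;:\;{\rm Vec}^{2k}_{\rr{Q}}(X,\tau)\;\longrightarrow\;H^2_{\Z_2}(X|X^\tau,\Z(1))
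\]
is a bijection.
\end{theorem}

\begin{proof}
In view of Definition \ref{def:kappa}, it is injective by Proposition \ref{prop:inj} and surjective by Proposition \ref{prop:surj}.
\end{proof}

Both sides are equivariant homotopy invariants and $\kappa$ is natural. So the theorem also holds for paracompact spaces with the equivariant homotopy type of such a complex.

\begin{remark}[Odd rank]
Let $m$ be odd and $X^\tau=\emptyset$. The determinant of a rank $m$ ``Quaternionic'' bundle is now a ``Quaternionic'' line bundle. For such a line bundle $(\bb{L},R)$ one has $(-1)^mR_x^{-1}=R_{\tau(x)}$, so \eqref{eq:sign} holds with $m$ in place of $2k$. The proofs of Propositions \ref{prop:inj} and \ref{prop:surj} then apply, with nothing to do over $X^\tau$. They show that
\[
\det\;:\;{\rm Vec}^m_{\rr{Q}}(X,\tau)\;\longrightarrow\;{\rm Vec}^1_{\rr{Q}}(X,\tau)
\]
is a bijection. The set on the right may be empty. If it contains a bundle $\bb{N}$, then tensoring with the dual of $\bb{N}$ identifies it with the group $H^2_{\Z_2}(X,\Z(1))$ of ``Real'' line bundles. This recovers the odd rank classification of \cite{DG4}.
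\hfill$\blacktriangleleft$
\end{remark}

\begin{remark}[Dimension four]
One gluing step shows that $\kappa$ is still surjective for $d=4$, as noted in \cite[Remark 3.8]{DG6}. The proof of Proposition \ref{prop:surj} extends $\Theta$ only over cells outside $X^\tau$, so it produces $\Theta$ over $X':=X^\tau\cup X_3$. Let $A$ be the union of $X'$ with one $4$-cell from each remaining pair. Then $A\cup\tau(A)=X$ and $A\cap\tau(A)=X'$. Glue $\bb{V}|_A$ to the conjugate bundle $\overline{\tau^*\bb{V}}|_{\tau(A)}$ by $v\sim\overline{\Theta v}$ over $X'$. The maps $v\mapsto-\overline{v}$ and $\overline{v}\mapsto v$ exchange the two pieces, and both agree with $\Theta$ over $X'$. They therefore define a ``Quaternionic'' structure on the glued bundle. The identity over $A$ and the map $\overline{l}\mapsto Rl$ over $\tau(A)$ identify its pair with $(\bb{L},s)$.
\hfill$\blacktriangleleft$
\end{remark}

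\section{Explicit ``Quaternionic'' structures in rank two}\label{sec:rank2}

For $k=1$ the construction of Proposition \ref{prop:surj} becomes a formula. On $\bb{V}=\C\oplus\bb{L}$ let $C(\lambda,l):=(\overline{\lambda},Rl)$. The sections of $Y(R)$ are the maps
\begin{equation}\label{eq:rank2}
\Theta\;=\;U\circ C\;,\qquad U\;=\;\begin{pmatrix}a&-b^*\\ b&\overline{a}\end{pmatrix}\;,\qquad|a|^2+|b|^2=1\;,
\end{equation}
where $a:X\to\C$ is a function, $b$ is a section of $\bb{L}$, and $b^*:\bb{L}\to\C$ is its adjoint. The condition $\Theta^2=-1$ reads $CUC=-U^{-1}$. Comparing first columns, this is equivalent to
\begin{equation}\label{eq:ab}
a\circ\tau\;=\;-a\;,\qquad R\circ b\;=\;b\circ\tau\;.
\end{equation}
Over $X^\tau$ one has $a=0$ and $\Theta(1,0)=(0,b)$, so $\kappa(\bb{V})$ is the class of $(\bb{L},b|_{X^\tau})$. Adding copies of the product bundle $\C^2$, with $a=0$ and $b=1$, does not change this class. By Proposition \ref{prop:surj} and Theorem \ref{thm:main}, every ``Quaternionic'' bundle of even rank in low dimension is therefore the sum of a product bundle and a bundle of the form \eqref{eq:rank2}.

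\begin{example}[Lens spaces]
Let $X=L_{2q}$ be the quotient of $\n{S}^3\subset\C^2$ by the $2q$-th roots of unity, with the involution given by complex conjugation. Let $\bb{L}_n$ be the ``Real'' line bundle whose sections are the functions on $\n{S}^3$ with $f(\zeta z)=\overline{\zeta}^{\,n}f(z)$ for $\zeta^{2q}=1$. The function and the section of $\bb{L}_2$ given by
\[
a\;:=\;2\,{\rm Im}(z_0\overline{z_1})\;,\qquad b\;:=\;\overline{z_0}^{\,2}+\overline{z_1}^{\,2}
\]
satisfy \eqref{eq:ab} and $a^2+|b|^2=1$. The pair $(\bb{L}_2,b|_{X^\tau})$ is the generator of $H^2_{\Z_2}(X|X^\tau,\Z(1))\simeq\Z_{2q}$ found in the proof of \cite[Proposition 4.2]{DG6}. Hence the bundles $\C\oplus\bb{L}_{2j}$, $j=0,\ldots,2q-1$, with the structure \eqref{eq:rank2} built from $(a,b^j)/\sqrt{a^2+|b|^{2j}}$, represent each element of ${\rm Vec}^2_{\rr{Q}}(L_{2q},\tau)$ exactly once.
\hfill$\blacktriangleleft$
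\end{example}

\end{document}
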